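\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PT}{\mathbb P\mathrm T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Fl}{\mathscr F}
\newcommand{\Orb}{\mathscr O}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Closed Flag Manifolds with Hitchin Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the closed $3$-manifolds modelled on the space of full flags of $\R^3$ whose holonomy group is a non-cyclic subgroup of a Hitchin group in $\SL_3(\R)$. Each one either finitely covers one of the three quotients of the domain of discontinuity, or is assembled along tori from standard circle bundles and suspensions of loxodromic flows. This is a counterpart for flag structures of Goldman's grafting theorem.

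We then determine which circle bundles over a closed surface of genus $g$ carry a flag structure with a prescribed Hitchin holonomy. They are those of Euler number $m$, $2m$ or $4m$ with $|m|\le g-1$.
\end{abstract}

\maketitle
\stepcounter{section}

A geometric structure on a closed manifold is locally determined by its holonomy, but seldom globally. Finding \emph{all} structures with a given holonomy is a basic problem of the subject. Goldman solved it for complex projective structures with Fuchsian holonomy \cite{Gol}: every one is obtained from the hyperbolic surface by \emph{grafting}, that is, by inserting annuli with cyclic holonomy along disjoint curves. Choi and Goldman obtained a description of the same kind for real projective surfaces \cite{CG97}, where Hitchin representations into $\SL_3(\R)$ replace Fuchsian ones.

Anosov representations supply closed manifolds modelled on many other homogeneous spaces, as quotients of domains of discontinuity \cite{Bar,GW,KLP}. Much less is known about which further manifolds share their holonomy. The first case that is not a projective space or a space of rank one is the three-dimensional space $\Fl$ of pairs $(p,l)$, where $l\subset\RP^2$ is a line and $p\in l$. A \emph{flag structure} is an $(\SL_3(\R),\Fl)$-structure.

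Two things change in this setting. First, the classical argument starts from the fact that a developing map is a covering over the domain of discontinuity, and this is false for flag structures (Remark \ref{rmk-hopf}). Second, the regions with cyclic holonomy turn out to be flexible enough to change the topology of the manifold. In this paper we deal with both points and solve the problem for Hitchin holonomy.

\subsection{Main Results}
Let $S$ be a closed oriented surface of genus $g\ge2$, let $\rho\colon\pi_1(S)\to\SL_3(\R)$ be Hitchin, and let $\Gamma$ be its image. The domain of discontinuity of $\Gamma$ in $\Fl$ has three components $\Omega_1,\Omega_2,\Omega_3$. Each $\Omega_i/\Gamma$ is a circle bundle over $S$ with Euler number $\pm(4g-4)$.

There are two kinds of building blocks, defined in \S\ref{s-structures}. A \emph{standard piece} is a fiberwise finite cover of the part of $\Omega_i/\Gamma'$ that lies over the convex core, for a finitely generated non-cyclic $\Gamma'<\Gamma$. A \emph{cyclic piece} is, up to an isotopy of its boundary, a mapping torus of finite order swept out by a compact surface under the flow $\gamma^t$ of an element $\gamma\in\Gamma$.

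\begin{theo}[Decomposition]\label{thm-dec}
Let $M$ be a closed connected flag manifold whose holonomy group is a non-cyclic subgroup of $\Gamma$. Then one of the following holds.
\begin{enumerate}
\item $M$ is a finite cover of $\Omega_1/\Gamma$, $\Omega_2/\Gamma$ or $\Omega_3/\Gamma$.
\item Finitely many disjoint tori cut $M$ into standard pieces and cyclic pieces, and each torus has a piece of each kind on its two sides.
\end{enumerate}
\end{theo}

Nothing is assumed about the topology of $M$ or about its developing map. Both kinds of piece are Seifert fibered, so $M$ is a graph manifold, possibly reducible. In particular $M$ is never hyperbolic.

Our second result concerns the manifolds on which $\rho$ is most naturally a holonomy. Let $M_e\to S$ be the oriented circle bundle of Euler number $e$. A flag structure on $M_e$ \emph{has holonomy $\rho$} if its holonomy is the composition of $\pi_1(M_e)\to\pi_1(S)$ with $\rho$.

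\begin{theo}[Circle Bundles]\label{thm-bundles}
For every Hitchin representation $\rho$, the manifold $M_e$ carries a flag structure with holonomy $\rho$ if and only if
\[
e\in\{\,m,\ 2m,\ 4m \mid m\in\Z,\ |m|\le g-1\,\}.
\]
\end{theo}

Covers of the $\Omega_i/\Gamma$ account only for the divisors of $4g-4$. In genus $4$, for example, the possible values of $|e|$ are $0,1,2,3,4,6,8,12$, and the values $0$ and $8$ do not come from such covers. In particular, every Hitchin representation is the holonomy of a flag structure on $S\times S^1$.

\subsection{Transverse Annuli}
The new structures come from a flexibility property of loxodromic flows on $\Fl$. The space of non-constant orbits of such a flow is a non-Hausdorff surface. Proposition \ref{prop-annuli} joins suitable pairs of closed curves in it by an immersed annulus as soon as two obvious invariants agree: a conjugacy class in the quaternion group $\pi_1(\Fl)$, and a winding number modulo $2$. Such annuli let us join standard pieces that come from different components $\Omega_i$, or that cover the fibers with different degrees.

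\subsection{Context and Prior Work}
Barbot \cite{Bar} introduced the flag manifolds attached to Anosov surface groups in $\SL_3(\R)$. Their topology in the non-Hitchin case was recently settled by Brum, Carvajales and Potrie \cite{BCP}. For Hitchin holonomy, Guichard and Wienhard identify the components of the deformation space that contain the quotients of the domain of discontinuity \cite{GW}. Nolte and Riestenberg classify the flag structures on the unit tangent bundle that carry a certain pair of foliations, and show that they double cover $\Omega_2/\Gamma$ \cite{NR}. To our knowledge there was no description without a hypothesis of one of these kinds.

Falbel and Mion-Mouton \cite{FM} construct non-uniformizable flag manifolds by surgery along surfaces of genus two. They single out the open problem of deciding which closed $3$-manifolds carry flag structures. Theorem \ref{thm-bundles} adds new circle bundles to the list. We do not treat Anosov holonomy outside the Hitchin component, nor closed manifolds with cyclic holonomy.

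Cutting along the preimage of the limit set is the method of Goldman \cite{Gol}; see also Kulkarni and Pinkall \cite{KP}. Building a closed manifold by joining pieces with annuli that have been given extra turns goes back to Gallo, Kapovich and Marden \cite{GKM}. The genus two cross-section of a loxodromic flow on $\Fl$ appears in work of Mion-Mouton \cite{MM}.

\subsection{Outline}
We fix notation in \S\ref{s-conventions} and define the pieces in \S\ref{s-structures}. Transverse annuli are constructed in \S\ref{s-annuli}. Theorem \ref{thm-dec} is proved in \S\ref{s-classification}, which does not depend on \S\ref{s-annuli}. Theorem \ref{thm-bundles} is proved in \S\ref{s-bundles}.

\section{Conventions and Reminders}\label{s-conventions}

The manifold $\Fl$ is orientable and $\SL_3(\R)$ is connected, so a choice of orientation of $\Fl$ orients every flag manifold. We give $\Fl$ an $\SO(3)$-invariant Riemannian metric. In a basis $e_1,e_2,e_3$ we write $p=[p_1:p_2:p_3]$ and $l=[l_1:l_2:l_3]$, with $\sum p_il_i=0$. The line through $e_i$ and $e_j$ is $e_ie_j$.

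\subsection{Hitchin Groups}\label{ss-hitchin}
The group $\Gamma$ acts freely, properly and cocompactly on a strictly convex domain $C\subset\RP^2$ with $C^1$ boundary \cite{CG93,Ben}. The same is true of the dual domain $C^*$, which consists of the lines missing $\overline C$. Every $\gamma\neq1$ in $\Gamma$ has three distinct positive eigenvalues. Let $e_1,e_2,e_3$ be eigenvectors in order of decreasing eigenvalue. Then $e_1,e_3\in\partial C$, and the tangent lines there meet at $e_2$. The \emph{axis} of $\gamma$ is $e_1e_3\cap C$. The element $\gamma$ lies in a unique maximal cyclic subgroup of $\Gamma$, which is its own normalizer.

We use the Anosov property in the following form \cite{Lab,GGKW}. Let $\Lambda\subset\Fl$ be the curve of flags tangent to $\partial C$. Let $\gamma_n\in\Gamma$ be distinct, with singular value decompositions $\gamma_n=k_na_nk_n'$, the entries of $a_n$ being in decreasing order. Then the ratios of consecutive entries of $a_n$ tend to infinity, and the flags $k_n'^{-1}(e_3,e_2e_3)$ accumulate only on $\Lambda$. Here $e_1,e_2,e_3$ is the standard basis.

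Put $K^1=\{p\in\partial C\}$ and $K^2=\{l\in\partial C^*\}$. These are $C^1$ surfaces in $\Fl$ with $K^1\cap K^2=\Lambda$. The components of the complement of $K^1\cup K^2$ are
\[
\Omega_1=\{p\in C\},\qquad \Omega_2=\{p\notin\overline C,\ l\cap C\neq\emptyset\},\qquad \Omega_3=\{l\in C^*\}.
\]
Projective duality exchanges $\Omega_1$ and $\Omega_3$. Statements about $\Omega_3$ therefore follow from those about $\Omega_1$ applied to the dual group, and we omit their proofs.

We need the local picture along $\Lambda$. Take an affine chart in which $C$ is locally $\{y>u(x)\}$, and let $s$ be the slope of $l$. Then $K^1=\{y=u(x)\}$ and $K^2=\{y=sx-u^*(s)\}$, where $u^*$ is the Legendre transform. These are graphs over the $(x,s)$-plane. The first lies above the second, and they touch exactly along $s=u'(x)$. So four sectors meet along $\Lambda$, lying in $\Omega_1,\Omega_2,\Omega_3,\Omega_2$ in cyclic order. The closure of each is a topological manifold with boundary.

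\subsection{Loxodromic Flows}\label{ss-flows}
Fix $\gamma\ne1$ in $\Gamma$ and use its eigenbasis. The flow $\gamma^t$ on $\Fl$ fixes the six coordinate flags, and is linear and hyperbolic in the standard chart at each. The function
\[
\mu(p,l)=\frac{p_1^2-p_3^2}{|p|^2}+\frac{l_3^2-l_1^2}{|l|^2}
\]
has positive derivative along every other orbit. Its values at the fixed points are $2,1,1,-1,-1,-2$. The space $\Orb$ of non-constant orbits is thus an oriented non-Hausdorff surface, with charts given by level sets of $\mu$. The complement of the fixed points is a principal $\R$-bundle over $\Orb$.

The stable and unstable manifolds are Bruhat cells. Put
\[
B^+=\{p=e_1\}\cup\{l=e_1e_2\},\qquad B^-=\{p=e_3\}\cup\{l=e_2e_3\}.
\]
The surface $\Sigma=\mu^{-1}(0)$ meets every orbit outside $B^+\cup B^-$ exactly once, and we also view it as an open subset of $\Orb$. The stable manifolds of the two fixed points with $\mu=1$ are the planes
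\[
D_\alpha=\{l_3=0\}-B^-,\qquad D_\beta=\{p_1=0\}-B^-,
\]
which we coorient by $l_3/l_2$ and $p_1/p_2$. They meet $\Sigma$ in disjoint circles $m_\alpha,m_\beta$. The unstable manifolds $\{l_1=0\}-B^+$ and $\{p_3=0\}-B^+$ of the fixed points with $\mu=-1$ meet $\Sigma$ in circles $n_\alpha,n_\beta$. These four \emph{cap curves} form a genus two Heegaard diagram of $\Fl$.

Cutting $\Sigma$ along $m_\alpha\cup m_\beta$ gives a sphere $P$ with four holes. A closed curve transverse to $m_\alpha\cup m_\beta$ spells a cyclic \emph{word} in $\alpha^{\pm1},\beta^{\pm1}$. To find the word of $n_\beta$, use the coordinates $p=[s:1:0]$, $l=[1:-s:-t]$ on $\{p_3=0\}-B^+$. There $p_1/p_2=s$ and $l_3/l_2=t/s$. A circle around the origin therefore crosses $D_\alpha$ twice with the same sign and $D_\beta$ twice with opposite signs. The computation for $n_\alpha$ is dual. Hence
\begin{equation}\label{eq-Q}
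\pi_1(\Fl)=\langle\alpha,\beta\mid \alpha\beta^{-1}\alpha\beta,\ \beta\alpha^{-1}\beta\alpha\rangle=Q_8,
\end{equation}
and the relators are the words of $n_\beta$ and $n_\alpha$, suitably oriented. Every element of $Q_8$ is conjugate to its inverse.

\begin{lemma}[Capping]\label{lem-cap}
Let $F\to\Sigma$ be an immersion of a surface that maps a boundary circle homeomorphically onto a cap curve. Then the immersion of the interior extends to an immersion into $\Orb$ of the surface obtained by collapsing that circle to a point.
\end{lemma}

\begin{proof}
Reversing time if needed, suppose the curve is $m_\alpha$ or $m_\beta$. Take linear coordinates $(u,v)\in\R\times\R^2$ at the corresponding fixed point, with $u$ expanded and $v$ contracted. The curve is the set of orbits in $\{u=0,\ v\ne0\}$. The orbits in an open one-sided collar of it, say with $u>0$, are those that cross a punctured neighborhood of $v=0$ in the plane $\{u=1\}$. Fill the puncture with the orbit $\{u>0,\ v=0\}$.
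\end{proof}

Fix a trivialization of $\mathrm T\Fl$. An immersed closed curve $a$ in $\Sigma$ has a moving frame, made of its tangent, its normal in $\Sigma$ and the normal of $\Sigma$. This gives a class $w(a)\in\pi_1(\SO(3))=\Z/2$, which is the winding number of $a$ for the induced spin structure on $\Sigma$. It does not depend on the orientation of $a$, and the $k$-fold cover $a^k$ has $w(a^k)=kw(a)$. A cap curve bounds a disc transverse to $\Sigma$ along its boundary, so it has $w=1$. For a compact surface $F$ immersed in $\Sigma$, the Poincar\'e--Hopf formula gives
\begin{equation}\label{eq-PH}
\sum_{a\subset\partial F}w(a)\equiv\chi(F)\pmod 2.
\end{equation}

\subsection{Circle Bundles}\label{ss-euler}
Let $W$ be an oriented $3$-manifold that is a circle bundle over a compact orientable surface. Choose on each boundary torus a slope other than the fiber. These data have a rational \emph{relative Euler number}. It changes sign with the orientation of $W$, is additive under gluings that match fibers and slopes, and vanishes for $T^2\times[0,1]$ with parallel slopes. It is divided by $k$ in a \emph{fiberwise $k$-fold cover}, meaning a cover of degree $k$ that has degree $k$ on fibers. For the projectivized tangent bundle $\PT Y$, with the slopes given by the tangent lines of $\partial Y$, it is $2\chi(Y)$ up to a universal sign.

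We use three standard facts \cite{Wal,Hat}. Incompressible tori in $T^2\times\R$ are isotopic to $T^2\times\{0\}$, and two disjoint ones cobound a product. A compressible torus in an irreducible orientable $3$-manifold bounds a solid torus or lies in a ball. Disjoint incompressible tori in $M_e$ can be simultaneously isotoped to unions of fibers.

\section{Geometric Structures}\label{s-structures}

\subsection{Fibrations}
The maps $b_1(p,l)=p$ and $b_3(p,l)=l$ identify $\Omega_1$ with $\PT C$ and $\Omega_3$ with $\PT C^*$. We now fiber $\Omega_2$.

Let $\varphi$ be the characteristic function of a convex cone over $C$ \cite{Vin}. It is smooth, $\Gamma$-invariant and homogeneous of degree $-3$. It tends to infinity at the boundary of the cone, and to zero along every ray whose direction lies in the closed cone. The Hessian of $\log\varphi$ is positive definite. For $o\in C$, the kernel of $d\varphi$ at a lift of $o$ is a line $o^*\in C^*$.

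\begin{lemma}\label{lem-h}
The map $h(o,l)=(l\cap o^*,l)$ is a $\Gamma$-equivariant diffeomorphism $\Omega_1\to\Omega_2$ that reverses the orientation of $\Fl$.
\end{lemma}

\begin{proof}
Fix a line $l$ meeting $C$. In the plane over $l$, choose coordinates in which the cone is the positive quadrant. There $\{\varphi=1\}$ is the graph of a decreasing bijection $u$ of $(0,\infty)$ with $u''>0$. The point $o$ of slope $u(x)/x$ is sent to the point of slope $u'(x)$. As $x$ increases, the first slope decreases through $(0,\infty)$ and the second increases through $(-\infty,0)$, both with nonzero derivative. So $h$ preserves each fiber of $(p,l)\mapsto l$, and on it is an orientation-reversing diffeomorphism $l\cap C\to l-\overline C$.
\end{proof}

Put $b_2=b_1\circ h^{-1}$. For $(z,t)\in\Lambda$ consider the surfaces $\{z\in l\}$ and $\{p\in t\}$ in $\Fl$. In $\Omega_2$, the first ones are the concave leaves of \cite{NR}. \emph{The fibers of $b_i$ are transverse to all of these surfaces.} Indeed, along a fiber of $b_1$ or $b_2$ the line $l$ turns about a point of $C$. The point $p$ either stays at that point, or runs along a line of $C^*$.

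This transversality yields the estimate on which \S\ref{s-classification} rests. Give $C$ and $C^*$ invariant Riemannian metrics.

\begin{lemma}[Short Lifts]\label{lem-short}
There is a constant $\kappa$ such that for every $q\in\Omega_i$, every unit vector at $b_i(q)$ is the image under $db_i$ of a vector at $q$ whose length in $\Fl$ is at most $\kappa$.
\end{lemma}

\begin{proof}
Suppose that the best constant at $q_n$ tends to infinity. After passing to a subsequence, write $q_n=\gamma_nq_n'$ with $q'_n\to q'\in\Omega_i$ and the $\gamma_n$ distinct. Write $\gamma_n=k_na_nk_n'$ as in \S\ref{ss-hitchin}, with $k_n'\to k'$. Then $(z,t)=k'^{-1}(e_3,e_2e_3)$ lies in $\Lambda$. The flags $k_n'q_n'$ converge to $(p,l)=k'q'$, and $p\ne e_3$ and $l\ne e_2e_3$.

We choose subspaces $\Pi_n$ of the tangent spaces at $k_n'q_n'$ on which the norm of $da_n$ tends to zero. If $p_1l_3\ne0$, the whole tangent space will do.

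If $p_1=0$, then $p_2\neq0$ and $l_3\ne0$. Take $\Pi_n=\ker d(p_1/p_2)$. Near $(p,l)$ the line coordinate is uniformly contracted by $a_n$, because $l_3\ne0$. Along $\Pi_n$ only the third coordinate of the point $[p_1/p_2:1:p_3/p_2]$ varies. Its speed is therefore multiplied by at most a constant times the ratio of the third entry of $a_n$ to the second. The planes $k_n'^{-1}\Pi_n$ converge to the tangent plane of $\{p\in t\}$ at $q'$.

If $l_3=0$, take $\Pi_n=\ker d(l_3/l_2)$ and argue dually. The limit plane is then tangent to $\{z\in l\}$.

In every case $db_i$ is onto on the limit subspace. So unit vectors at $b_i(q'_n)$ have bounded lifts to $k_n'^{-1}\Pi_n$. Applying $\gamma_n$ gives lifts at $q_n$ whose lengths tend to zero, a contradiction.
\end{proof}

\subsection{Standard Pieces}
Let $\Gamma'<\Gamma$ be finitely generated and non-cyclic. Let $Y$ be the convex core of $C/\Gamma'$ if $i=1,2$, and of $C^*/\Gamma'$ if $i=3$. It is a compact surface with $\chi(Y)<0$, bounded by quotients of axes. The components of its complement are annuli, the \emph{funnels}. Let $W_i(\Gamma')\subset\Omega_i/\Gamma'$ be the preimage of $Y$. We identify it with $\PT Y$, using $h$ if $i=2$.

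\begin{definition}[Standard Piece]
A {\rm standard piece of type $i$ and degree $k$} is a fiberwise $k$-fold cover of some $W_i(\Gamma')$.
\end{definition}

We give its boundary tori the slopes that come from the tangent lines of $\partial Y$. The relative Euler number is then
\begin{equation}\label{eq-rel}
\pm\,2|\chi(Y)|/k,
\end{equation}
with a sign that depends only on the type. By Lemma \ref{lem-h}, types $1$ and $2$ have opposite signs. Over the axis of $\gamma$ the slope is represented by a closed orbit of $\gamma^t$. For $i=1,2$ this is the curve on which $l=e_1e_3$.

Fix a point $o$ on the axis of $\gamma$ and a line $\lambda\in C^*$ through $e_2$. Define the \emph{standard curves}
\[
c_1=\{(o,l)\mid o\in l\},\qquad c_2=\{(l\cap\lambda,l)\mid o\in l\},\qquad c_3=\{(p,\lambda)\mid p\in\lambda\}.
\]
The curve $c_i$ is homotopic in $\Omega_i$ to a fiber, and its images under the flow stay in $\Omega_i$. It is transverse to the flow and meets no orbit twice. For $c_2$ this holds because the flow moves $l$ off $o$ unless $l=e_1e_3$, and in that case it moves $p$ off $\lambda$. So $c_i$ sweeps out an embedded \emph{invariant cylinder} in $\Omega_i$, and projects to a simple closed curve in $\Sigma$, which we also call $c_i$.

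The words of $c_1,c_2,c_3$ are $\alpha^{\pm1}$, $\alpha^{\pm1}\beta^{\pm1}$ and $\beta^{\pm1}$. Each has order $4$ in $Q_8$. Hence
\begin{equation}\label{eq-order}
\text{the fiber of a standard piece of degree $k$ has order $4/\gcd(4,k)$ in $\pi_1(\Fl)$.}
\end{equation}

\subsection{Cyclic Pieces}
Let $j\colon F\to\Orb$ be an immersion of a surface, and let $\sigma$ be a homeomorphism of $F$ of finite order with $j\sigma=j$. The set $\{(u,q)\in F\times\Fl\mid q\in j(u)\}$ is a principal $\R$-bundle over $F$, and its projection to $\Fl$ is an immersion. Its quotient by $(u,q)\mapsto(\sigma u,\gamma q)$ is a flag manifold, the \emph{suspension} of $(j,\sigma)$. This is the mapping torus of $\sigma$, and the orbits of the flow are the fibers of a Seifert fibration. When $\sigma$ is not mentioned it is the identity. Immersed closed curves in $\Orb$ suspend to tori in the same way.

\begin{definition}[Cyclic Piece]
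A {\rm cyclic piece} is a compact connected flag manifold that embeds in a larger flag manifold, inside which it is isotopic to a suspension.
\end{definition}

The isotopy is needed only because the boundary of a piece of type $2$ need not be invariant under the flow. For types $1$ and $3$, each boundary torus of $W_i(\Gamma')$ is the suspension of $c_i$. For our constructions we correct type $2$ as follows.

\begin{lemma}[Straightening]\label{lem-straight}
Let $T$ be a boundary torus of $W_2(\Gamma')$, with holonomy generated by $\gamma$. One can attach a flag manifold $T^2\times[0,1]$ along $T$ so that the new boundary is the suspension of $c_2$, with closed orbits parallel to the slope of $T$.
\end{lemma}

\begin{proof}
The curve $c_2$ consists of two arcs in $P$, each joining two different holes. For each arc, fill in the other two holes, take the universal cover of the resulting annulus, and remove the lifts of the filled holes. This gives a cover of $P$ with two boundary lines, joined by a lift of the arc. Its other boundary components map homeomorphically to cap curves. Glue the two covers along their boundary lines so that the lifted arcs close up, and apply Lemma \ref{lem-cap}. We obtain an open annulus $A$ immersed in $\Orb$. Its core maps to $c_2$, and so do all deck translates of the core, which go out both ends. The suspension $N_A$ of $A$ is homeomorphic to $T^2\times\R$.

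Choose a homotopy of $\gamma$-equivariant maps $\lambda_s$ from the axis to $C^*$, with $\lambda_0(\gamma^to)=\gamma^t\lambda$ and $\lambda_1(x)=x^*$. The maps $(x,l)\mapsto(l\cap\lambda_s(x),l)$, for $x$ on the axis and $x\in l$, give a homotopy from the suspension of $c_2$ to $T$. It avoids $B^\pm$. For each $s$ and $x$, exactly one line $l$ is sent into $D_\alpha$, and exactly one other line into $D_\beta$. So the domain of the homotopy is cut by two walls into two regions, each of which maps to $P$. Lift each region to the corresponding cover of $P$. The walls go to the boundary lines, and the two lifts agree there.

Thus $T$ lifts to $N_A$. The lift is embedded because $T$ is embedded in $\Omega_2/\langle\gamma\rangle$, and it is incompressible. Take a translate of the core whose suspension is disjoint from $T$ and lies on the side opposite to $W_2(\Gamma')$. Attach the region between the two tori.
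\end{proof}

\section{Transverse Annuli}\label{s-annuli}

Call an immersed closed curve in $\Sigma$ \emph{reduced} if it is transverse to $m_\alpha\cup m_\beta$, its word is nonempty and cyclically reduced, and each of its arcs in $P$ is embedded. Each arc then joins two different holes. The curves $n_\alpha$, $n_\beta$ and $c_i^k$ are reduced.

\begin{proposition}[Transverse Annuli]\label{prop-annuli}
Let $a$ and $a'$ be reduced curves, where the word of $a$ is a power of $\alpha$. Suppose they represent the same nontrivial conjugacy class of $Q_8$, and that $w(a)=w(a')$. Then there is an immersion of a compact annulus into $\Orb$ with boundary curves $a$ and $a'$, which leaves each of them on a prescribed side.
\end{proposition}

We thicken a van Kampen diagram to a planar surface immersed in $\Sigma$, and then cap off its extra boundary circles. The vertices of the diagram become polygons, which we discuss first.

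\subsection{Polygons}
Let $s_1,\dots,s_n$ be embedded oriented arcs in $P$, where $s_i$ runs from a hole $x_i$ to a hole $x_{i+1}\ne x_i$, with indices modulo $n$. A \emph{polygon} with these \emph{sides} is an orientation-preserving immersion into $P$ of a disc with holes, subject to two conditions. Each inner boundary circle maps homeomorphically to a component of $\partial P$. The outer boundary follows $s_1,\dots,s_n$, with consecutive sides separated by arcs immersed in $\partial P$. We call these last arcs \emph{corners}. They run in the direction of the boundary orientation of $P$.

\begin{lemma}\label{lem-polygon}
Suppose that $n=2$, or that at least three different holes occur among the $x_i$. Then a polygon with the given sides exists. Moreover, for any integers $\nu_1,\dots,\nu_n\ge0$ there is another whose corner at $x_i$ is longer by $\nu_{i-1}+\nu_i$ full turns.
\end{lemma}

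\begin{proof}
Let $n=2$. Fill in the holes other than $x_1,x_2$ and take the universal cover, which is a strip. Lift $s_1$, and lift $s_2$ far to its left. The region between the lifts, with the lifts of the filled holes removed, is a polygon. Moving the second lift one step further adds a full turn to both corners.

Let $n\ge3$, and color the vertices of a convex $n$-gon by the $x_i$. It has a triangulation in which every triangle has three colors. Indeed, if some color occurs only once, use all the diagonals from that vertex. Otherwise cut off a vertex whose two neighbors have different colors. No color disappears, and we conclude by induction.

Realize each triangle by any embedded polygon that joins its three holes in the given cyclic order. Along each diagonal, join the two adjacent triangles by a polygon with two sides. Join each remaining side of a triangle to the corresponding $s_i$ in the same way. The extra turns are obtained by enlarging these last polygons.
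\end{proof}

\subsection{Diagrams}
Orient $a$ so that its prescribed side is on the left, and $a'$ so that its prescribed side is on the right. This does not affect the hypotheses. Let $\alpha^k$ be the word of $a$.

A \emph{diagram} is a finite connected graph in the oriented sphere, with oriented edges labelled $\alpha$ or $\beta$, satisfying the following condition. When the boundaries of the faces are read with the graph on the left, one face gives the word of $a$, another gives the inverse of the word of $a'$, and the others give relators of \eqref{eq-Q} or their inverses.

An end of an edge has one of four \emph{colors}: head or tail of $\alpha$ or $\beta$. These correspond to the sides of $m_\alpha$ and $m_\beta$, that is, to the holes of $P$. All the words are cyclically reduced, so consecutive ends at a vertex have different colors.

\begin{lemma}\label{lem-diagram}
There is a diagram with a vertex of odd degree, in which every vertex has degree two or sees at least three colors.
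\end{lemma}

\begin{proof}
The word $\alpha^{-k}$ and the word of $a'$ are conjugate and nontrivial in $Q_8$. So they bound an annular van Kampen diagram \cite[\S V.5]{LS}, which is just a circle if the cyclic words coincide. Along the boundary $\alpha^{-k}$, attach a ring of $|k|$ squares labelled by $(\alpha\beta^{-1}\alpha\beta)^{\pm1}$ and joined along their $\beta$-edges. The new boundary reads $\alpha^k$, and its vertices have degree three.

Now consider the following move. Take two mirror copies of a square labelled $\alpha\beta^{-1}\alpha\beta$, glued along three edges. Slit open an edge of the diagram with the same label as the fourth edge, and sew the pair into the slit. At each end of that edge, the color $x$ is replaced by a sequence $x,z,x$. Two new vertices of degree two appear, and no degree changes parity. The four corners of the square realize all four pairs of an $\alpha$-color and a $\beta$-color. So at one chosen end we may take $z$ to be either color of the other letter.

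Go through the original vertices in turn. Whenever one sees only two colors, use the move to give it a third. We may always slit an edge between original vertices, so the new vertices keep degree two.
\end{proof}

\subsection{Matching the Corners}

\begin{proof}[Proof of Proposition \ref{prop-annuli}]
Take the diagram of Lemma \ref{lem-diagram}. Assign to each face the curve that spells its word: $a$, the reverse of $a'$, or $n_\alpha$ or $n_\beta$ with a suitable orientation. The gap between two consecutive edge ends at a vertex then corresponds to an arc of one of these curves in $P$. At each vertex, fill these arcs by a polygon from Lemma \ref{lem-polygon}.

Each edge $E$ of the diagram now has a corner at each end. The two corners lie on opposite sides of the same curve $m_\alpha$ or $m_\beta$. Both join the points at which the curves of the two faces adjacent to $E$ cross it, in opposite orders and in opposite directions. So once one corner is reversed, the two differ by an integer number of full turns. Let $d_E$ be this integer, counted as head minus tail.

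Suppose that all $d_E$ vanish. The polygons then glue along their corners to a connected planar surface immersed in $\Sigma$, namely a regular neighborhood of the graph with some holes. Two of its boundary circles are $a$ and $a'$, with the surface on the prescribed sides. The others map homeomorphically to cap curves. Lemma \ref{lem-cap} then gives the annulus. So it remains to arrange that the vector $d=(d_E)$ vanishes.

Let $V$ be the free abelian group on the edges. Assign to a corner the element $E$ or $-E$ of $V$, according as it is the head or the tail of $E$. Adding a turn along a side changes $d$ by the sum of the elements assigned to its two corners. Let $V'$ be the subgroup generated by these sums. Since the graph is connected, all edges are equal up to sign in $V/V'$. Going around a vertex of odd degree shows that they have order at most two.

Hence there are integers $\nu_s$, one for each side, that change $d$ either to $0$ or to a single edge $E$. Adding the same constant to every $\nu_s$ lengthens all corners equally and does not change $d$. So we may assume that all $\nu_s\ge0$, and realize them by Lemma \ref{lem-polygon}.

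Finally, suppose that $d=E$. Glue along all the other edges. Regard the longer corner of $E$ as the shorter one with a full turn inserted at its midpoint, and glue the parts outside that turn. We obtain a planar surface in which the extra turn has become one more boundary circle. This circle runs once around a cap curve and has one point of interior angle $3\pi$. After that point is rounded off, its winding number is $1+1=0$. Let $r$ be the number of boundary circles other than this one, $a$ and $a'$. Then \eqref{eq-PH} reads
\[
w(a)+w(a')+r\equiv 2-(r+3)\pmod2,
\]
which contradicts $w(a)=w(a')$. So $d=0$.
\end{proof}

\section{The Classification of Flag Manifolds with Hitchin Holonomy}\label{s-classification}

In this section $M$ is as in Theorem \ref{thm-dec}, with holonomy group $H<\Gamma$. Let $\widehat M$ be the cover that corresponds to the kernel of the holonomy. Then $H$ is its deck group, and $\dev\colon\widehat M\to\Fl$ is $H$-equivariant. The proof has four steps.
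\begin{enumerate}
\item Cut $M$ along the preimage of $K^1\cup K^2$. Each region either covers some $\Omega_i$ or has cyclic holonomy.
\item Show that every closed curve in the preimage of $\Lambda$ has nontrivial holonomy.
\item Remove the cores of the regions with non-cyclic holonomy. Each remaining component has cyclic holonomy.
\item Show that the loxodromic flow on such a component is periodic.
\end{enumerate}

\subsection{Chambers}
Let $\widehat L^0,\widehat L^1,\widehat L^2$ be the preimages of $\Lambda,K^1,K^2$ under $\dev$, and let $L^0,L^1,L^2$ be their images in $M$. Then $L^1$ and $L^2$ are closed surfaces, which meet along the closed $1$-manifold $L^0$. A \emph{chamber} is a component of $M-(L^1\cup L^2)$ or of its preimage in $\widehat M$. It has \emph{type} $i$ if it develops into $\Omega_i$.

By the local picture in \S\ref{ss-hitchin}, there are finitely many chambers $U$ in $M$. Cutting along $L^1\cup L^2$ makes each the interior of a compact manifold $U^+$. We write $\widehat U$ for a chamber over $U$, $\widehat U^+$ for the corresponding cover of $U^+$, and $H_U$ for the stabilizer of $\widehat U$ in $H$.

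\begin{lemma}\label{lem-chi}
Every chamber $U$ in $M$ has $\chi(U)=0$.
\end{lemma}

\begin{proof}
The fibers of $(p,l)\mapsto p$ give $L^1$ a continuous line field, so each of its components has Euler characteristic zero. The curve $\Lambda$ has infinite order in $\pi_1(K^1)$, because it projects homeomorphically to $\partial C$. So no component of $L^0$ bounds a disc in $L^1$, and every component of $L^1-L^0$ has Euler characteristic zero. The same holds for $L^2$. The surface $\partial U^+$ is a union of such surfaces along circles, so $\chi(U)=\frac12\chi(\partial U^+)=0$.
\end{proof}

\begin{proposition}[Chamber Dichotomy]\label{prop-chamber}
For a chamber $\widehat U$ of type $i$, one of the following holds.
\begin{enumerate}
\item The map $\dev\colon\widehat U\to\Omega_i$ is a fiberwise finite cover.
\item $\widehat U$ is contractible and $H_U$ is infinite cyclic.
\end{enumerate}
\end{proposition}

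\begin{proof}
Let $i=1$ or $2$, and consider the submersion $f=b_i\circ\dev\colon\widehat U\to C$. Lift a Riemannian metric from $M$ to $\widehat M$. On a compact set whose translates cover $\widehat M$, this metric is comparable to the pullback of the metric of $\Fl$. By Lemma \ref{lem-short} and equivariance, every unit vector in $C$ has a lift of uniformly bounded length at each of its preimages in $\widehat U$. The lift orthogonal to the fiber of $f$ is the shortest one, so it satisfies the same bound.

Consider a smooth path $[0,1]\to C$ and an orthogonal lift defined on $[0,t)$. The lift has bounded speed, so it converges in the complete manifold $\widehat M$. Its developed image stays in a compact subset of $\Omega_i$, because $b_i$ is proper. Hence the limit lies in $\widehat U$, and the lift continues. By Ehresmann's argument, $f$ is a locally trivial fibration.

Since $C$ is contractible, the fiber is connected. If it is a circle, it finitely covers the fiber of $b_i$, and (1) holds. If it is a line, then $\widehat U$ is contractible and $U$ is a line bundle over the orientable surface $C/H_U$. That surface has Euler characteristic zero by Lemma \ref{lem-chi}. It is not a torus, so it is an annulus.
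\end{proof}

\begin{remark}\label{rmk-hopf}
The second case cannot be ruled out by compactness alone. An element $\gamma\in\Gamma$ contracts the cell $\{p_1l_3\neq0\}$ to the flag $(e_1,e_1e_2)$. Removing that flag and dividing by $\gamma$ gives a flag structure on $S^2\times S^1$. Its developing image omits exactly one point of each fiber of $\Omega_1$.
\end{remark}

\subsection{Holonomy of the Singular Curves}

\begin{proposition}\label{prop-noncompact}
No component of $\widehat L^0$ is compact.
\end{proposition}

\begin{proof}
Suppose $c$ is a compact component. It is a finite cover of $\Lambda$. Let $\widehat U$ be a chamber whose closure contains $c$, so that a multiple of $c$ lifts to $\partial\widehat U^+$. We claim that $\widehat U^+$ is compact with connected boundary. By duality we may assume that $\widehat U$ has type $1$ or $2$.

The line coordinate of $\dev$ maps $\widehat U^+$ into the closed M\"obius band of lines meeting $\overline C$. It maps $c$ to a nonzero multiple of the boundary of this band. So $\widehat U$ is not contractible, and we are in case (1) of Proposition \ref{prop-chamber}.

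Suppose that $H_U$ contains some $\gamma\ne1$, and put $f=b_i\circ\dev$. The preimage in $\widehat U$ of the axis of $\gamma$ is compact modulo $\gamma$. So it is closed in $\widehat M$ and disjoint from $c$. Push a multiple of $c$ slightly into $\widehat U$, to a loop $c'$ that avoids this preimage.

Flags of $\Omega_i$ near $(z,t)\in\Lambda$ are mapped by $b_i$ near $z$. Indeed, $b_i(p,l)$ lies on the chord $l\cap C$, and $C$ is strictly convex. So if the push is small, the loop $f(c')$ passes close to every point of $\partial C$. It must then cross the axis, a contradiction. Thus $H_U$ is trivial, and $\widehat U^+=U^+$ is compact. Its interior is an open solid torus, so its boundary is connected. This proves the claim.

Since $\partial\widehat U^+$ is compact, connected and meets $\widehat L^0$, every chamber that shares a wall with $\widehat U$ also has a compact component of $\widehat L^0$ in its closure. As $\widehat M$ is connected, the claim applies to every chamber.

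So each $\widehat U^+$ is compact, and therefore finitely covers the manifold $\Omega_i^+$ obtained by cutting $\Fl$. Let $B\subset\Fl$ be a small ball adapted to the local picture at its center. Each closed sector of $B$ lifts through each preimage of the center, and the lifts agree on common walls. Conversely, every lift of a closed sector contains a preimage of the center. Hence $B$ is evenly covered, and $\dev$ is a covering of $\Fl$. But $\pi_1(\Fl)$ is finite, so $\widehat M$ is compact and $H$ is finite. This is a contradiction.
\end{proof}

Call \emph{minimal stratum} a component of $\widehat L^0$, or a component of $\widehat L^1$ or $\widehat L^2$ that is disjoint from $\widehat L^0$. A compact component of $\widehat L^j$ would cover $K^j$ and so meet $\widehat L^0$. Hence no minimal stratum is compact. Each has compact image in $M$, so \emph{every minimal stratum has infinite stabilizer}.

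\subsection{Cutting Out the Cores}
Call a chamber $U$ \emph{large} if $H_U$ is not cyclic. The group $H_U$ is a quotient of $\pi_1(U^+)$, so it is finitely generated. By Proposition \ref{prop-chamber}, a large chamber is a fiberwise finite cover of $\Omega_i/H_U$. The part $W_U$ over the convex core is thus a standard piece. We again call \emph{funnels} the components of $U-W_U$ and of its preimage in $\widehat M$. Each funnel in $\widehat M$ has cyclic stabilizer.

If $L^1\cup L^2$ is empty, then $M$ is a single large chamber. Since it is compact, $H$ has finite index in $\Gamma$, and we are in case (1) of Theorem \ref{thm-dec}. Assume from now on that $L^1\cup L^2$ is not empty. Let $N$ be a component of the complement in $M$ of the interiors of all the $W_U$. Let $\widehat N$ be a component of its preimage.

\begin{lemma}\label{lem-cyclic}
The stabilizer of $\widehat N$ is infinite cyclic.
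\end{lemma}

\begin{proof}
The closures of the funnels and of the non-large chambers in $\widehat N$ form a locally finite closed cover of $\widehat N$. Each member contains a minimal stratum. Two members that meet have a minimal stratum in common. The stabilizer of a minimal stratum is infinite, and it permutes the finitely many members that contain the stratum. So a subgroup of finite index preserves each of them.

It follows that each member has an infinite cyclic stabilizer, and that the stabilizers of two members that meet lie in the same maximal cyclic subgroup of $\Gamma$. Since $\widehat N$ is connected, all members determine the same maximal cyclic subgroup $Z$. The stabilizer of $\widehat N$ is infinite and normalizes $Z$, so it is an infinite subgroup of $Z$.
\end{proof}

As $H$ is not cyclic, $N\neq M$. So $N$ has nonempty boundary, which consists of boundary tori of standard pieces.

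\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
It remains to show that $N$ is a cyclic piece. Let $\gamma$ generate the stabilizer of $\widehat N$.

Let $T$ be a boundary torus of $N$, lying in a large chamber $U$ of type $i$. Its holonomy is generated by a power $\delta$ of $\gamma$. For a suitable lift $\widehat U$, the manifold $\widehat U/\langle\delta\rangle$ is a copy of $T^2\times\R$. It is cut in two by $T$, and one half is a funnel of $N$. Attach the other half to $N$. The preimage of the invariant cylinder of $c_i$ gives an incompressible torus in $\widehat U/\langle\delta\rangle$, which is isotopic to $T$. Do this for every boundary torus. The new tori bound a compact flag manifold $N'$, isotopic to $N$ in the enlarged manifold.

The vector field that generates $\gamma^t$ is invariant under the holonomy of $N'$, so it is defined on $N'$. It is tangent to the boundary, hence complete. Let $\phi_t$ be its flow on the holonomy cover $\widehat N'$, and put $\tau=\gamma\circ\phi_{-1}$. Then $\dev\circ\tau=\dev$.

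The boundary of $\widehat N'$ has finitely many components, and each is a finite cover of an invariant cylinder. So $\dev$ is finite-to-one on the boundary, and some power $\tau^n$ with $n\geq1$ fixes a point. Since $\dev$ is locally injective and $\widehat N'$ is connected, $\tau^n$ is the identity. That is, $\phi_n=\gamma^n$.

The flow on $\widehat N'$ is therefore proper and cocompact. It is also free, as $\R$ has no nontrivial compact subgroup. The quotient $F$ is a compact surface, and $\dev$ induces an immersion $j\colon F\to\Orb$. The deck transformation $\gamma$ induces a map $\sigma$ of $F$ with $\sigma^n=1$ and $j\sigma=j$. So $N'$ is the suspension of $(j,\sigma)$.
\end{proof}

\section{Circle Bundles}\label{s-bundles}

We now prove Theorem \ref{thm-bundles}.

\subsection{The Constraint}
Suppose $M=M_e$ has a flag structure with holonomy $\rho$, and apply Theorem \ref{thm-dec}. In case (1), we regard $M$ as a single standard piece.

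\begin{lemma}
The tori of the decomposition are incompressible.
\end{lemma}

\begin{proof}
Suppose that a boundary torus $T$ of a standard piece $W\to Y$ is compressible. It has nontrivial holonomy, so it does not lie in a ball. As $M$ is irreducible, $T$ bounds a solid torus. This solid torus has cyclic holonomy, so it does not contain $W$. Its meridian has trivial holonomy, so it is the fiber of $W$.

Choose an essential arc in $Y$ with both ends on the boundary circle below $T$. The annulus over the arc, together with two meridian discs, is a sphere. If the arc does not separate $Y$, then the sphere does not separate $M$. If it does, each side of the arc contains a loop with nontrivial holonomy. In neither case does the sphere bound a ball, which is a contradiction.
\end{proof}

We may therefore isotope the tori to unions of fibers, so that each piece is the part of $M$ over an essential subsurface of $S$. Since $\rho$ is faithful, the cyclic pieces lie over annuli. In each standard piece the fiber generates the kernel of the holonomy, so it is homotopic to the fiber of $M$. Let $Y_v$ and $k_v$ be the bases and degrees of the standard pieces. Then $\sum_v|\chi(Y_v)|=2g-2$.

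Each cyclic piece is a copy of $T^2\times[0,1]$. Its two boundary slopes are orbits of one periodic flow, so they are parallel. By \S\ref{ss-euler} and \eqref{eq-rel},
\[
e=\sum_v\pm\frac{2|\chi(Y_v)|}{k_v}.
\]
The fiber of $M$ develops to a single free homotopy class in $\Fl$. So by \eqref{eq-order}, the number $d=\gcd(4,k_v)$ does not depend on $v$. It follows that $|e|\le(4g-4)/d$.

If $d=1$ or $d=2$, then every $k_v/d$ is odd. Working in the ring of fractions with odd denominator,
\[
\frac{de}{2}=\sum_v\pm\frac{|\chi(Y_v)|}{k_v/d}\equiv\sum_v|\chi(Y_v)|\equiv0\pmod 2.
\]
So $4/d$ divides $e$. This is trivially true also when $d=4$. Hence $e=(4/d)m$ with $|m|\le g-1$, as required.

\subsection{The Construction}
Cut $S$ along a separating curve into subsurfaces $Y$ and $Y'$ of positive genus. Let $\gamma$ be the holonomy of the curve, and write $\Gamma=\Gamma_Y*_{\langle\gamma\rangle}\Gamma_{Y'}$.

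\begin{lemma}[Gluing]\label{lem-glue}
Let $i\in\{1,2\}$, let $k$ divide $2\chi(Y)$, and let $k'$ divide $2\chi(Y')$. Suppose that $c_1^k$ and $c_i^{k'}$ satisfy the hypotheses of Proposition \ref{prop-annuli}. Then there is a flag structure with holonomy $\rho$ on a circle bundle over $S$ whose Euler number is, up to sign,
\[
\frac{2|\chi(Y)|}{k}+(-1)^{i-1}\,\frac{2|\chi(Y')|}{k'}.
\]
\end{lemma}

\begin{proof}
Take $W_1(\Gamma_Y)$ and $W_i(\Gamma_{Y'})$, the latter enlarged by Lemma \ref{lem-straight} if $i=2$. Their boundaries are the suspensions of $c_1$ and $c_i$.

In $H_1(\PT Y)$ the boundary slope is $\pm2\chi(Y)$ times the fiber. So it lifts to closed curves in any fiberwise $k$-fold cover $W$ of the first piece. Hence $\partial W$ is the suspension of $c_1^k$. In the same way the second piece has a fiberwise $k'$-fold cover $W'$ bounded by the suspension of $c_i^{k'}$.

Proposition \ref{prop-annuli} gives an annulus that leaves these two curves on the sides opposite to $W$ and $W'$. Glue its suspension to $W$ and $W'$ by matching developing maps. The result is a closed flag manifold. The suspension is a copy of $T^2\times[0,1]$ in which the two fibers are parallel, as are the two slopes. So the result is a circle bundle over $Y\cup Y'=S$. Its holonomy is $\rho$ by van Kampen's theorem, and its Euler number is given by \eqref{eq-rel}.
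\end{proof}

Reversing the fibers identifies $M_e$ with $M_{-e}$, so the sign of $e$ does not matter.

Let $1\le m\le g-1$, and let $Y$ have genus $m$. Take $i=1$, $k=1$ and $k'=|\chi(Y')|=2(g-m)-1$. Since $k'$ is odd, $\alpha^{k'}$ is conjugate to $\alpha$ in $Q_8$, and $w(c_1^{k'})=w(c_1)$. Lemma \ref{lem-glue} gives the Euler number $2(2m-1)+2=4m$. The fiberwise covers of degrees $2$ and $4$ have Euler numbers $2m$ and $m$, and still have holonomy $\rho$.

Finally, let $Y$ have genus one. Take $i=2$, $k=2$ and $k'=2|\chi(Y')|=2(2g-3)$. Both $c_1^k$ and $c_2^{k'}$ represent the central element $-1$ of $Q_8$. Both have $w=0$, since $k$ and $k'$ are even. Lemma \ref{lem-glue} gives the Euler number $1-1=0$. This completes the proof of Theorem \ref{thm-bundles}. \qed

\begin{thebibliography}{99}

\bibitem{Bar} T. Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. 14 (2010), 153--191.

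\bibitem{Ben} Y. Benoist, \emph{Convexes divisibles I}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, 339--374.

\bibitem{BCP} J. Brum, L. Carvajales and R. Potrie, \emph{Some deformation invariants of Anosov surface groups in $\SL_3(\R)$}, arXiv:2612.20756.

\bibitem{CG93} S. Choi and W. Goldman, \emph{Convex real projective structures on closed surfaces are closed}, Proc. Amer. Math. Soc. 118 (1993), 657--661.

\bibitem{CG97} S. Choi and W. Goldman, \emph{The classification of real projective structures on compact surfaces}, Bull. Amer. Math. Soc. 34 (1997), 161--171.

\bibitem{FM} E. Falbel and M. Mion-Mouton, \emph{Geometric surgeries of three-dimensional flag structures and non-uniformizable examples}, arXiv:2406.02053.

\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000), 625--704.

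\bibitem{Gol} W. Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. 25 (1987), 297--326.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

\bibitem{Hat} A. Hatcher, \emph{Notes on basic $3$-manifold topology}, lecture notes.

\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. 22 (2018), 157--234.

\bibitem{KP} R. Kulkarni and U. Pinkall, \emph{Uniformization of geometric structures with applications to conformal geometry}, in Differential geometry, Pe\~n\'iscola 1985, Lecture Notes in Math. 1209, Springer, 1986, 190--209.

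\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006), 51--114.

\bibitem{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MM} M. Mion-Mouton, \emph{Geometrical compactifications of geodesic flows and path structures}, Geom. Dedicata 217 (2023).

\bibitem{NR} A. Nolte and J. M. Riestenberg, \emph{Concave foliated flag structures and the $\SL_3(\R)$ Hitchin component}, arXiv:2407.06361.

\bibitem{Vin} E. B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. 12 (1963), 340--403.

\bibitem{Wal} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
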